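# Polynomial-Time Estimation in High-Dimensional Markov Gaussian Mixture Models with Arbitrary Covariances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a mixture of $k$ Gaussians in $\mathbb R^d$, each with its own unknown mean and covariance, whose labels form a hidden Markov chain. If the labels are independent, then estimating the density takes superpolynomial time under standard lattice assumptions. We prove that an inverse-polynomial amount of memory removes this barrier. For a reversible chain whose eigenvalues have modulus at least $\rho$, we estimate the joint law of $m$ consecutive samples to total variation error $\epsilon$ from one trajectory. The running time is polynomial in $k$, $d$, $m$, $1/\rho$, $1/\epsilon$ and the relaxation time. It is also polynomial in the scale of the parameters, or in the logarithm of that scale if the weights are at least inverse-polynomial. No separation or rank condition is placed on the components. The mixture density is also learnable for persistent non-reversible chains, and from pairs of samples that share a component. If the component densities are quantitatively linear independent and the chain is reversible, we recover all means, covariances and transition probabilities in polynomial time as well.

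## 1 Introduction

Zhang and Weinberger (2022) asked how much an estimator gains from dependence between the labels of a high-dimensional Gaussian mixture. They studied two components $N(\pm\theta_*,I_d)$ with labels that flip with probability $\delta$. In that model, memory improves the worst-case error from $(d/n)^{1/4}$ to $(\delta d/n)^{1/4}\vee\sqrt{d/n}$. They left open what happens with many components and with unknown anisotropic covariances, which is the form in which Gaussian hidden Markov models (HMMs) are commonly fitted.

In this general model, the main obstacle is computational. A polynomial number of independent samples determines a Gaussian mixture in total variation, yet there is strong evidence that no polynomial-time algorithm can find it. We show that this difficulty disappears once the labels have memory. A general Gaussian mixture that is observed through a reversible chain with a nonsingular transition matrix can be learned in time polynomial in the number of components and the dimension simultaneously.

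### 1.1 Problem formulation

Let $S_1,S_2,\dots$ be a stationary Markov chain on $[k]$ with transition matrix $A$ and positive stationary law $\pi$. Given the chain, the samples are independent, and
$$X_j\sim f_{S_j},\qquad f_i:=N(\mu_i,\Sigma_i). \tag{1}$$
The parameters $A,\pi,\mu_i,\Sigma_i$ are all unknown. We normalize the scale so that, for some $\kappa\ge1$,
$$I_d\preceq\Sigma_i\preceq\kappa I_d,\qquad \|\mu_i\|^2\le\kappa. \tag{2}$$
The chain has spectral gap at least $\gamma\in(0,1]$, meaning that $\langle f,Af\rangle_\pi\le(1-\gamma)\|f\|_\pi^2$ for every $f$ of mean zero under $\pi$.

Let $p_m$ be the density of $X_1^m$, so that $p_1=\sum_i\pi_if_i$. We estimate $p_m$ under any one of the following three conditions, where $\rho\in(0,1]$ measures the memory.

* **(R)** The chain is reversible, all eigenvalues of $A$ have modulus at least $\rho$, and $m$ is arbitrary.
* **(P)** $\langle f,Af\rangle_\pi\ge\rho\|f\|_\pi^2$ for all $f$, and $m=1$. This covers every chain, reversible or not, with $A_{ii}\ge(1+\rho)/2$ for all $i$.
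* **(I)** In place of a trajectory, independent pairs of samples from $p_1$ are observed, and $m=1$. With probability $\rho$ the second label is a copy of the first, and otherwise it is drawn independently. Here we set $\gamma=1$.

The binary chain of Zhang and Weinberger satisfies (R) with $\rho=|1-2\delta|$. Its $k$-state analogue is
$$A=\rho I_k+(1-\rho)\mathbf 1\pi, \tag{3}$$
which has independent labels at $\rho=0$.

An *$\epsilon$-estimate* of $p_m$ consists of a sampler, with law $\hat P$, and an evaluable function $\hat p>0$, such that
$$\mathbb E\big[d_{\rm TV}(\hat P,p_m)+\|\hat p-p_m\|_1\big]\le\epsilon .$$
The *complexity* of an estimator bounds the number of samples it reads, its running time, and the time needed to sample from $\hat P$ or evaluate $\hat p$. We count real arithmetic operations. Elementary functions, Gaussian and uniform sampling, and eigendecomposition (at polynomial cost) are taken to be exact. The estimator knows $k$ and the bounds that appear in its complexity.

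### 1.2 Known results for the memoryless model

With independent labels, $\tilde\Theta(kd^2/\epsilon^2)$ samples are necessary and sufficient for estimating $p_1$, but the estimator that attains this bound takes exponential time (Ashtiani et al., 2018). Polynomial time is known for each fixed $k$ (Moitra and Valiant, 2010; Bakshi et al., 2022). Chen et al. (2024) give a sampler in time $d^{{\rm poly}(k\tau/\epsilon)}$, where $\tau$ is a conditioning parameter.

The growth of the exponent with $k$ appears to be unavoidable. Statistical query algorithms need complexity $d^{\Omega(k)}$ on the "parallel pancakes" mixtures of Diakonikolas et al. (2017). Moreover, consider mixtures with $k,\kappa\le{\rm poly}(d)$ that are far from a fixed spherical Gaussian. Distinguishing them from that Gaussian in polynomial time would give efficient quantum algorithms for worst-case lattice problems (Bruna et al., 2021), and would break the learning with errors assumption (Gupte et al., 2022).

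### 1.3 Contributions

First, we show that under (R), (P) or (I), an $\epsilon$-estimate can be computed with complexity
$${\rm poly}\Big(k,\ d,\ m,\ \frac1\rho,\ \frac1\gamma,\ \frac1\epsilon,\ \kappa\wedge\frac{\log(3\kappa)}{\min_i\pi_i}\Big), \tag{4}$$
where the degree of the polynomial is a numerical constant (Theorem 5). The components may overlap or coincide. The proof has two parts. Theorem 1 gives an estimator that uses a very rough description of the components' scales. Theorem 4 extracts such a description from a density estimate.

Second, we show that the dependence on the memory cannot be dropped. Under the lattice assumptions above, the complexity cannot scale as $\rho^{-a}$ with $a<2$ while remaining polynomial in the other parameters (Proposition 2).

Third, we estimate the parameters themselves. Under (R), all of them are recovered in polynomial time if the densities $f_i$ are quantitatively linearly independent in $L^1$ (Theorem 6). For example, it suffices that some classifier, however complicated, is correct with probability $3/4$ on each component.

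The estimator is improper, in that its output is not a Gaussian mixture. The degree in (4) is large, and we have not tried to reduce it.

### 1.4 Additional related work

For two components, Karagulyan and Ndaoud (2024) sharpen the rates of Zhang and Weinberger and study adaptation. Kaddouri and Ndaoud (2026) study label recovery, and Lee et al. (2025) study Ising labels.

Spectral estimators for HMMs (Mossel and Roch, 2006; Hsu et al., 2012; Anandkumar et al., 2012) need, in addition to a nonsingular $A$, a *given* feature map whose $k$ conditional means are well conditioned. For general Gaussians such a map need not exist, and when it does, finding it is the main difficulty. Kakade et al. (2023) and Liu and Moitra (2024) learn HMMs over a finite alphabet from conditional queries. Grouped samples are known to help identifiability (Vandermeulen and Scott, 2019), and Bansal et al. (2024) use pairs as in (I) for linear dimension reduction. Recent polynomial-time results for independent samples concern special covariance structures, such as location mixtures and mixed linear regression (Diakonikolas and Kane, 2025; He and Cheng, 2026; Cao et al., 2026).

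Several of our tools have precedents.

* The sampler is a diffusion model (Ho et al., 2020), as in Chen et al. (2024). Lemma 8 is a version of the discretization bound of Benton et al. (2024). Chewi et al. (2025) convert such samplers to density estimates.
* Reducing dimension by correlating two views is classical; see Chaudhuri et al. (2009).
* Alternately enlarging and trimming a linear space appears in Landau et al. (2015), Liu and Li (2022), and Diakonikolas and Kane (2025).
* Correcting a predictor on its own level sets, with a squared-error potential, comes from multicalibration (Hébert-Johnson et al., 2018).

The main new step is to work with hybrids of real and synthetic diffusion paths. On these hybrids, the unknown posterior satisfies a pointwise *linear* system with coefficients in a known space. Two views then suffice to solve this system without accumulating errors.

### 1.5 Notation conventions

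We write $\|\cdot\|$ for the Euclidean and operator norms, $\|x\|_i:=\|\Sigma_i^{-1/2}x\|$, and $\|u\|_\nu^2:=\mathbb E_\nu\|u\|^2$. Vectors indexed by the states are rows unless stated otherwise, $\mathbf 1$ is the all-ones column, and $\Pi:={\rm diag}(\pi)$. We use $a\vee b$ and $a\wedge b$ for the maximum and minimum, and $\mathbb 1\{\cdot\}$ for indicators. Constants in $O(\cdot)$ and ${\rm poly}(\cdot)$ are numerical.

## 2 Density estimation for a known reference list

A *$\Lambda$-reference list*, $\Lambda\ge1$, is a finite set $\mathcal R$ of pairs $(\mu_\sharp,\Sigma_\sharp)$ with $\Sigma_\sharp\succ0$, such that for every $i\in[k]$ some pair satisfies
$$\Lambda^{-1}\Sigma_\sharp\preceq\Sigma_i\preceq\Lambda\Sigma_\sharp,\qquad\|\mu_\sharp-\mu_i\|_i^2\le\Lambda. \tag{5}$$
In this section the estimator is given such a list, but is not told which pair fits which state. Note that $\{(0,I_d)\}$ is always a $\kappa$-reference list.

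**Mirror pairs.** Memory enters only through the following object. A *mirror pair* of length $j$ consists of two windows of $j$ samples, with hidden labels $J,J'$. Given $(J,J')=(i,i')$, the windows are independent, and have the laws of $X_1^j$ given $S_j=i$ and given $S_j=i'$. Both labels have law $\pi$, and their joint probability matrix $\Gamma$ satisfies
$$\tfrac12(\Gamma+\Gamma^\top)\succeq\rho^2\Pi. \tag{6}$$
Under (R), the windows $(X_1,\dots,X_j)$ and $(X_{2j+1},\dots,X_{j+2})$ form a mirror pair, with $\Gamma=\Pi A^2$. Under (P), the samples $X_1,X_2$ form a mirror pair of length one. So does an observed pair under (I). By Lemma 7, we may assume access to independent mirror pairs of every length $j\le m$.

**Splitting the samples.** For a large numerical constant $C_0$, let
$$L:=\Big\lceil\Big(\frac{2kdm\Lambda|\mathcal R|\log(3\kappa)}{\rho\epsilon}\Big)^{C_0}\Big\rceil,\qquad h:=L^{-2/3},\qquad v_\ell:=(1+h)^{L-\ell},$$
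and let $T:=m(L+1)$ and $R:=\sqrt d+10\sqrt{\log T}$. Given a sample $X$, draw independent *auxiliary* vectors $\xi^{(1)},\dots,\xi^{(L)}\sim N(0,I_d)$, and set
$$Y_L:=X,\qquad Y_{\ell-1}:=Y_\ell-\sqrt{hv_\ell}\,\xi^{(\ell)},\qquad\xi^{(0)}:=Y_0/\sqrt{v_0}. \tag{7}$$
Then $Y_\ell$ is a linear function of the *pieces* $\xi^{(0)},\dots,\xi^{(\ell)}$. In state $i$ it has density $f_{i,\ell}:=N(\mu_i,\Sigma_i+(v_\ell-1)I_d)$.

List the pieces of $X_1,\dots,X_m$ in order as $\xi_1,\dots,\xi_T$, and denote their law by $P$. Let $J_t$ be the state of the sample that contains piece $t$, and let $J_0:=S_1$.

**The output.** We learn functions $\hat c_t(\xi_1^{t-1})$ with $\|\hat c_t\|\le1/R$, which approximate $c_t^*:=\mathbb E[\xi_t\mid\xi_1^{t-1}]$. They define the law $Q$ under which $\xi_t\sim N(\hat c_t,I_d)$ given the past. The density of this step relative to $N(0,I_d)$ is
$$q_t:=\exp\big(\hat c_t^\top\xi_t-\|\hat c_t\|^2/2\big).$$
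The sampler draws $\xi_1^T\sim Q$ and inverts (7).

The map from $\xi_1^T$ to the samples and auxiliary vectors $(x,\xi^{\rm aux})$ is a linear bijection. Let $\hat q(x,\xi^{\rm aux})$ be the resulting density under $Q$. We draw $\xi^{\rm aux}$ once from the standard Gaussian density $\varphi$, and output
$$\hat p(x):=\hat q(x,\xi^{\rm aux})/\varphi(\xi^{\rm aux}). \tag{8}$$

**Hybrid paths.** Stage $t\in\{0,\dots,T-1\}$ learns $\hat c_{t+1}$, with $\hat c_1,\dots,\hat c_t$ held fixed. Draw $\sigma$ uniformly from $\{0,\dots,t\}$. Take the first $\sigma$ pieces from real data, and generate pieces $\sigma+1,\dots,t$ with the kernels of $Q$. Call the resulting path $\omega$, and its law $\nu$. We also record the response
$$o:=\mathbb 1\{\sigma=t\}\,(1,\xi_{t+1})\in\mathbb R^{1+d},$$
where $\xi_{t+1}$ is the next real piece. *Twin paths* $\omega,\omega'$ are built from the two windows of a mirror pair, whose length is the index of the sample containing piece $\sigma\vee1$. They use the same $\sigma$ and otherwise independent randomness.

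**Features.** If piece $s$ is $\xi^{(\ell)}$ with $\ell\ge1$, define for each pair in $\mathcal R$
$$z:=(\Sigma_\sharp+(v_{\ell-1}-1)I_d)^{-1/2}(Y_{\ell-1}-\mu_\sharp),\qquad\chi:=\mathbb 1\{\|z\|\le2\Lambda R\}.$$
The vector $\psi'_s$ lists $1$, and $\chi$ and $\chi z$ for each pair. The vector $\psi_s$ lists $\mathbb 1\{\|\xi_s\|\le R\}$, and, for each pair, $\chi\mathbb 1\{\|\xi_s\|\le R\}$ times every monomial of degree at most $190$ in $(z,\xi_s)$. If $\ell=0$, only the first entry of each vector is kept. Stage $t$ uses the known function
$$\psi(\omega):=(1,\ \psi_1/q_1,\ \dots,\ \psi_t/q_t,\ \psi'_{t+1}).$$

**Compression.** Let $N:=k(t+1)+1+d$ and $\eta:=T^{-24}$. Let $B_0:=T^{C_1}$ for a large numerical constant $C_1$, and $\tau:=\eta/(8B_0^2)$. Given a vector-valued function $\Psi(\omega)$, the routine $\mathsf{Compress}(\Psi)$ performs three steps on $T^{O(1)}$ fresh draws.

1. It computes the empirical second moment $\hat C$ of $\Psi$ under $\nu$. It also computes the empirical version $\hat G$ of the symmetric part $G$ of
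$$\mathbb E\big[\Psi(\omega)\Psi(\omega')^\top\big]+\mathbb E\big[\langle o,o''\rangle\Psi(\omega)\Psi(\omega'')^\top\big].$$
Here $\omega,\omega'$ are twins, and $(\omega'',o'')$ is an independent copy of $(\omega,o)$.
2. It sets $Z:=(\hat C+\tau I)^{-1/2}$, and lets the columns of $U$ be the $N$ leading eigenvectors of $Z\hat GZ$. It defines $\Phi:=U^\top Z\Psi$, replaced by zero wherever its norm exceeds $T^{27}$.
3. It regresses each coordinate of $o$ on $\Phi(\omega)$, by least squares over coefficient vectors in the unit ball. It returns $\Phi$ and the fitted functions $\bar r(\omega)\in\mathbb R$ and $r_+(\omega)\in\mathbb R^d$.

> **Algorithm 1** (Density estimation for a known reference list)
>
> For $t=0,\dots,T-1$:
> 1. Set $\Phi=0\in\mathbb R^N$, $\bar r=0$ and $r_+=0$. Draw $n$ uniformly from $\{0,\dots,T^{25}-1\}$.
> 2. Repeat $n$ times: $(\Phi,\bar r,r_+)\leftarrow\mathsf{Compress}\big(\Phi\otimes\psi\otimes\psi,\ \mathbb 1\{\bar r<T^{-3}\}\big)$.
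> 3. Let $\hat c_{t+1}$ be the projection of $r_+/(\bar r\vee T^{-3})$ onto the ball of radius $1/R$.
>
> Return the sampler and the function (8).

**Theorem 1.** *Assume (2) and one of (R), (P), (I), and let $\mathcal R$ be a $\Lambda$-reference list. Then Algorithm 1 returns an $\epsilon$-estimate of $p_m$ with complexity*
$${\rm poly}(k,d,m,\Lambda,|\mathcal R|,\log(3\kappa),1/\rho,1/\gamma,1/\epsilon).$$

The proof is in Appendix A.1. With the trivial list, Theorem 1 already covers all mixtures with $k,\kappa\le{\rm poly}(d)$, which include the hard instances of Section 1.2. The next result shows that its cost must grow as the memory vanishes.

**Proposition 2.** *Suppose that, for some $a<2$, a $10^{-3}$-estimate of $p_1$ can be computed under the chain (3) with complexity ${\rm poly}(k,d,\kappa)\rho^{-a}$. Then there is a ${\rm poly}(k,d,\kappa)$-time test that uses independent samples and distinguishes, with probability $0.9$, between $N(0,\kappa I_d)$ and any mixture that obeys (2) and is at total variation distance at least $1/2$ from it.*

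Such a test is excluded by the lattice assumptions of Section 1.2. The proof is in Appendix A.2.

**Remark 3** (Batches of size two). Case (I) with $\rho=1$ says that two samples per component make general Gaussian mixtures learnable in polynomial time. This includes mixtures of linear regressions in which every component has its own unknown Gaussian design and noise level, since the covariates and response are jointly Gaussian within a component.

## 3 Reference list estimation for a given density estimator

The trivial list costs ${\rm poly}(\kappa)$. We now show that a density estimate yields a list whose quality does not depend on $\kappa$. The idea is that a point $y\sim f_i$ stays in a region of comparable density after a shift $v$ when $\|v\|_i$ is small, and usually leaves that region when $\|v\|_i$ is large.

Assume that $\pi_i\ge\pi_0$ for all $i$, and let $\hat p$ be an estimate of $p_1$. Fix $\zeta>0$. We say that $y$ *accepts* $v$ if
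$$\hat p(y+Uv)\ge\zeta^3\hat p(y)$$
for a fresh $U\sim{\rm Unif}[0,1]$. Draw independent samples $y_a,y'_b,y''_c$ from $p_1$, for $a,b,c\in[n_1]$, and put $v_{bc}:=(y''_c-y'_b)/n_1$. Let $\hat{\mathcal R}$ consist of $(0,I_d)$ and all pairs
$$\Big(y'_b,\ \sum_{c}v_{bc}v_{bc}^\top\,\mathbb 1\{y_a\text{ accepts }v_{bc}\}\Big),\qquad a,b\in[n_1], \tag{9}$$
in which the matrix is nonsingular.

**Theorem 4.** *Let $\epsilon\in(0,1)$. There is $n_1={\rm poly}(d,1/\pi_0,1/\epsilon)$ for which the following holds with $\zeta:=\epsilon/(12kn_1)$. If $\|\hat p-p_1\|_1\le\zeta^5$, then with probability at least $1-\epsilon$, $\hat{\mathcal R}$ is a $\Lambda$-reference list with $\Lambda=n_1^2\zeta^{-16}$.*

The proof is in Appendix B.

## 4 Density and mean estimation under an unknown reference list

We now alternate the two procedures while gradually removing artificial noise. *Level $j$* is the model in which independent $N(0,(2^j-1)I_d)$ noise is added to every sample. Let $j_*:=\lceil\log_2\kappa\rceil$ and $\epsilon':=\epsilon/(20(j_*+1))$. Take $n_1,\zeta,\Lambda$ from Theorem 4, with $\epsilon'$ in place of $\epsilon$.

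> **Algorithm 2** (Density estimation for an unknown reference list)
>
> 1. Set $\mathcal R=\{(0,2^{j_*}I_d)\}$.
> 2. For $j=j_*,\dots,1$: run Algorithm 1 at level $j$ with $m=1$, list $\mathcal R$, parameter $2\Lambda$ and accuracy $\epsilon'\zeta^5$. Replace $\mathcal R$ by the list $\hat{\mathcal R}$ computed from its output and fresh level-$j$ samples.
> 3. Run Algorithm 1 on the original samples with list $\mathcal R$, parameter $2\Lambda$ and accuracy $\epsilon/2$.

**Theorem 5.** *Assume (2) and one of (R), (P), (I). Then an $\epsilon$-estimate of $p_m$ can be computed with complexity*
$${\rm poly}(k,d,m,\kappa,1/\rho,1/\gamma,1/\epsilon).$$
*If also $\pi_i\ge\pi_0$ for all $i$, then Algorithm 2 computes one with complexity*
$${\rm poly}(k,d,m,\log(3\kappa),1/\pi_0,1/\rho,1/\gamma,1/\epsilon).$$

Parameter recovery requires an identifiability condition. We use
$$\Big\|\sum_ia_if_i\Big\|_1\ge\alpha\|a\|\qquad\text{for all }a\in\mathbb R^k. \tag{10}$$
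Distinct Gaussians always satisfy (10) for some $\alpha>0$. If there are disjoint sets $E_i$ with $f_i(E_i)\ge3/4$, then integrating over these sets gives (10) with $\alpha=1/2$. The means may be collinear, or all equal.

**Theorem 6.** *Assume (2), (R), (10), and $\pi_i\ge\pi_0$ for all $i$. There is an estimator with complexity ${\rm poly}(k,d,\kappa,1/\pi_0,1/\alpha,1/\rho,1/\gamma,1/\epsilon)$ which, with probability at least $1-\epsilon$, recovers $A$, $\pi$ and all $\mu_i,\Sigma_i$ to error $\epsilon$, up to a common relabeling of the states.*

Both theorems are proved in Appendix C.

## 5 Conclusion and future work

For two isotropic components, memory improves the estimation rate by a polynomial factor. For general Gaussian mixtures, it makes polynomial-time estimation possible in a model that is otherwise believed to be intractable.

Several questions remain. The first is whether a polynomial-time estimator can approach the optimal sample size. The second is the exact exponent of $1/\rho$, for which we have only a conditional lower bound of $2$. The third is whether the logarithmic dependence on $\kappa$ can be obtained without a lower bound on the weights. Finally, for non-reversible chains we estimate only the stationary mixture. General HMMs can encode noisy parities (Mossel and Roch, 2006), so some restriction should be expected for longer windows.

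---

Appendices A, B and C contain the proofs for Sections 2, 3 and 4. Appendix D collects the standard facts that they use.

## A Proofs for Section 2: Density estimation for a known reference list

### A.1 Proof of Theorem 1: Analysis of the estimator

**The proof's main ideas.** Let $u(\omega)$ be the posterior of the switching time and the hidden state on a hybrid path. It nearly satisfies a linear system $D(\omega)u(\omega)=0$. The matrix $D$ is unknown, but its entries lie in the span of $\psi$. Hence, if $r$ is linear in $\Phi$, a gradient step on $\|Dr\|^2$ is linear in $\Phi\otimes\psi\otimes\psi$.

Twin paths allow us to return to $N$ features after each step, at almost no loss in the approximation of $u$. The algorithm therefore makes at least as much progress as gradient descent, without knowing $D$ or $r$. Finally, an approximate solution of the system is nearly proportional to $u$, because Bayes updates preserve mass on average under $Q$. The unknown factor cancels in $r_+/\bar r$.

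Put $R':=3\Lambda^2R$. For $C_0$ large enough,
$$T\ge100(k+d)+\Lambda+|\mathcal R|+\rho^{-1}+R^2,\qquad7\sqrt h\,R'^2\le T^{-1/4},\qquad v_0\ge e^{L^{1/3}/2}\ge\kappa T^{60}. \tag{11}$$
In particular $N\le T^2$. We first justify the use of independent mirror pairs.

**Lemma 7.** *From a trajectory of length $O(n(m+\gamma^{-1}\log(2nk/\epsilon)))$, one can extract $n$ segments of length $2m+1$ whose joint law is within total variation $\epsilon$ of that of independent stationary segments.*

*Proof.* Between segments, advance by $1+{\rm Bin}(s,1/2)$ steps. The resulting kernel is $A':=A((I+A)/2)^s$. For $f$ of mean zero,
$$\|(I+A)f/2\|_\pi^2\le\tfrac12\|f\|_\pi^2+\tfrac12\langle f,Af\rangle_\pi\le(1-\gamma/2)\|f\|_\pi^2 .$$
The quantity $\sum_i\pi_i\chi^2(A'(i,\cdot)\|\pi)$ is the squared Hilbert–Schmidt norm of $A'-\mathbf 1\pi$ on $L^2(\pi)$. It is therefore at most $ke^{-\gamma s/2}$. The state before each gap has law $\pi$, so replacing the gaps one at a time by independent restarts costs at most $n\sqrt k\,e^{-\gamma s/4}$ in total. Take $s=\lceil4\gamma^{-1}\log(2nk/\epsilon)\rceil$. ∎

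Let $Q^*$ be defined like $Q$, with $c_t^*$ in place of $\hat c_t$.

**Lemma 8.** $d_{\rm TV}(P,Q^*)\le\sqrt{md}\,L^{-1/6}$.

*Proof.* We apply the chain rule to $D_{\rm KL}(P\|Q^*)$. Consider one sample, and condition on the pieces of all earlier samples. Since $\Sigma_i\succeq I_d$, we may write $Y_\ell=\Theta+N(0,v_\ell I_d)$, where $\Theta$ is a mixture of the laws $N(\mu_i,\Sigma_i-I_d)$. By convexity, piece $0$ contributes at most $\mathbb E\|\Theta\|^2/(2v_0)\le d\kappa/v_0$.

The sequence $(Y_\ell)$ is Markov. Let $\mathsf H_\ell$ and $\mathsf I_\ell$ be the entropy and Fisher information of $Y_\ell$, and put $\Delta:=hv_\ell$. The conditional entropy of $Y_\ell$ given $Y_{\ell-1}$ is $\mathsf H_\ell+\frac d2\log(2\pi e\Delta)-\mathsf H_{\ell-1}$. By Brown's identity, the mean squared error of predicting $Y_\ell$ from $Y_{\ell-1}$ is $d\Delta-\Delta^2\mathsf I_{\ell-1}$. Hence piece $\ell\ge1$ contributes
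$$\mathsf H_{\ell-1}-\mathsf H_\ell-\tfrac\Delta2\mathsf I_{\ell-1}\le\tfrac{hv_\ell}2(\mathsf I_\ell-\mathsf I_{\ell-1}),$$
where the inequality follows from de Bruijn's identity. Using $v_\ell=v_{\ell-1}-hv_\ell$ and $v_\ell\mathsf I_\ell\le d$, the sum over $\ell$ is at most $\frac h2(d+hLd)\le dL^{-1/3}$. Thus $D_{\rm KL}(P\|Q^*)\le2mdL^{-1/3}$, and Pinsker's inequality completes the proof. ∎

Let $\lambda_{t,i}(\xi_1^t)$ be the density of $\xi_t$ relative to $N(0,I_d)$, given $\xi_1^{t-1}$ and $J_t=i$. Let $c_{t,i}(\xi_1^{t-1})$ be the corresponding conditional mean. Put $A_t:=A$ if piece $t$ starts a sample other than the first, and $A_t:=I_k$ otherwise. The joint density of $\xi_1^t$ and $\{J_t=i\}$, relative to the standard Gaussian, is then the $i$th entry of
$$\pi\prod_{s=1}^tA_s\,{\rm diag}(\lambda_s). \tag{12}$$
A *bounded combination* of features is a linear combination with coefficients of size $T^{O(1)}$. The coefficients may depend on the unknown parameters.

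**Lemma 9.** *There are bounded combinations $\tilde\lambda_{t,i}$ of $\psi_t$, and $\tilde c_{t,i}$ of $\psi'_t$, such that*
$$0\le\tilde\lambda_{t,i}\le\lambda_{t,i},\qquad\tilde\lambda_{t,i}\le3\cdot\mathbb 1\{\|\xi_t\|\le R\},\qquad\|\tilde c_{t,i}\|\le1/R,$$
*and, under the true model,*
$$\mathbb E\big[1-\tilde\lambda_{t,J_t}/\lambda_{t,J_t}\big]\le2\eta,\qquad\mathbb E\|c_{t,J_t}-\tilde c_{t,J_t}\|^2\le\eta .$$

*Proof.* Suppose that piece $t$ is $\xi=\xi^{(\ell)}$ with $\ell\ge1$. Put $\Sigma':=\Sigma_i+(v_{\ell-1}-1)I_d$ and
$$w:=\Sigma'^{-1/2}(Y_{\ell-1}-\mu_i),\qquad H:=\sqrt{hv_\ell}\,\Sigma'^{-1/2}.$$
Then $\|H\|\le\sqrt h$. In state $i$, the vectors $w$ and $\xi$ are standard Gaussian with cross-covariance $-H$, so $c_{t,i}=-Hw$. Bayes' rule gives $\lambda_{t,i}=f_{i,\ell}(Y_\ell)/f_{i,\ell-1}(Y_{\ell-1})=e^g$, where
$$g=-\tfrac12\log\det(I-H^2)-\tfrac12(w+H\xi)^\top(I-H^2)^{-1}(w+H\xi)+\tfrac12\|w\|^2 .$$

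Choose a pair in $\mathcal R$ that satisfies (5) for $i$. Condition (5) is preserved when the same nonnegative multiple of $I_d$ is added to both covariances. Thus $w=Bz+b$ with $\|B\|,\|B^{-1}\|,\|b\|\le\sqrt\Lambda$. Consequently $\|w\|\le R$ implies $\chi=1$, and $\chi=1$ implies $\|w\|\le R'$. When $\chi=1$ and $\|\xi\|\le R$,
$$|g|\le dh+\sqrt hRR'+hR^2/2+h(R+R')^2\le7\sqrt hR'^2\le T^{-1/4}.$$
Define
$$\tilde\lambda_{t,i}:=\chi\,\mathbb 1\{\|\xi\|\le R\}\sum_{a=0}^{95}\frac{g^a}{a!},\qquad\tilde c_{t,i}:=\chi\,c_{t,i}.$$
Since $g$ is quadratic in $(z,\xi)$, these are bounded combinations of the required features. A Taylor polynomial of odd degree lies below $e^g$, and here its relative error is at most $|g|^{96}\le\eta$. Also $\|\tilde c_{t,i}\|\le\sqrt hR'\le1/R$.

In state $i$, each of the events $\|w\|>R$ and $\|\xi\|>R$ has probability at most $T^{-50}$. This gives the first bound in expectation. For the second, Cauchy–Schwarz gives $\mathbb E[\|w\|^2\mathbb 1\{\|w\|>R\}]\le(d+1)T^{-25}\le\eta$.

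If $\ell=0$, then $\xi\sim N(\mu_i/\sqrt{v_0},\,I_d+(\Sigma_i-I_d)/v_0)$ in state $i$. On $\{\|\xi\|\le R\}$ we have $|\log\lambda_{t,i}|=O(R^2\sqrt{\kappa/v_0})\le\eta$ by (11). Take $\tilde\lambda_{t,i}:=(1-\eta)\mathbb 1\{\|\xi\|\le R\}$ and $\tilde c_{t,i}:=c_{t,i}=\mu_i/\sqrt{v_0}$. ∎

Now fix a stage $t$, and condition on $\hat c_1,\dots,\hat c_t$. *We make no assumption about their accuracy.* Define $u=(u_0,\dots,u_t,\bar u,u_+)$, with values in $\mathbb R^N$, by
$$u_{s,i}(\omega):=\mathbb P[\sigma=s,J_s=i\mid\omega],\qquad(\bar u,u_+)(\omega):=\mathbb E[o\mid\omega].$$
We have $\|u\|^2\le2+\|u_+\|^2$ and $\mathbb E_\nu\|u_+\|^4\le\mathbb E\|\xi_{t+1}\|^4$. Hence $\mathbb E_\nu\|u\|^4\le T^2$ and $\|u\|_\nu^2\le T$.

The next lemma is the only place where memory is used.

**Lemma 10.** *Let $\Psi$ have dimension between $N$ and $B_0$, and satisfy $\|\Psi\|\le B_0$ everywhere. With probability at least $1-T^{-28}$, the output of $\mathsf{Compress}(\Psi)$ has the following property. There is a function $r=W'\Phi$, where each row of $W'$ has norm at most one, whose last two blocks are the returned $\bar r,r_+$, and which satisfies*
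$$\|u-r\|_\nu^2\le\min_{\|W\|_F\le B_0}\|u-W\Psi\|_\nu^2+\eta .$$

*Proof.* Let $C:=\mathbb E_\nu[\Psi\Psi^\top]$. Let $K$ be the matrix with columns $K_a:=\mathbb E_\nu[\Psi u_a]$, $a\in[N]$, and let $K_{(s)}$ be the block that corresponds to $u_s$. Column $i$ of $K_{(s)}$ is $\frac{\pi_i}{t+1}\mathbb E[\Psi\mid\sigma=s,J_s=i]$. Twins are independent given $\sigma$ and their labels, so
$$\mathbb E[\Psi(\omega)\Psi(\omega')^\top]=(t+1)\sum_{s=0}^tK_{(s)}\Pi^{-1}\Gamma\Pi^{-1}K_{(s)}^\top .$$
The second term in the definition of $G$ equals $\sum_aK_aK_a^\top$, summed over the last $1+d$ coordinates. By (6), it follows that
$${\rm rank}(G)\le N,\qquad G\succeq\rho^2KK^\top. \tag{13}$$

Put $\iota:=\eta\rho^2/(8N)$. By Chebyshev's inequality, $T^{O(1)}$ draws ensure $\|\hat C-C\|\le\tau$ and $\|\hat G-G\|\le\tau\iota$, except with probability $T^{-28}/2$. On this event $C\preceq Z^{-2}\preceq C+2\tau I$.

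Let $x_a:=ZK_a$. Then $\|x_a\|^2=\max_w\{2w^\top K_a-w^\top Z^{-2}w\}$. Hence, for every $w$,
$$\|u_a\|_\nu^2-\|u_a-w^\top\Psi\|_\nu^2-2\tau\|w\|^2\le\|x_a\|^2\le\|u_a\|_\nu^2. \tag{14}$$
Every coordinate satisfies $\|u_a\|_\nu\le1$. This is clear for the probabilities. For $u_+$, it follows from $\|u_+\|_\nu^2\le\mathbb E\|c_{t+1,J_{t+1}}\|^2\le hd\vee(\kappa/v_0)$.

The matrix $Z\hat GZ$ is within $\iota$ of $ZGZ$, which has rank at most $N$. By Weyl's inequality, $x^\top ZGZx\le2\iota$ for every unit vector $x$ orthogonal to the columns of $U$. Together with (13), this yields
$$\|x_a\|^2-\|U^\top x_a\|^2\le2\iota/\rho^2=\eta/(4N). \tag{15}$$

Let $\Phi^0:=U^\top Z\Psi$, whose second moment is at most $I_N$. Let $W^0$ have rows $(U^\top x_a)^\top$, each of norm at most one. Expanding the square gives
$$\|u_a-(U^\top x_a)^\top\Phi^0\|_\nu^2\le\|u_a\|_\nu^2-\|U^\top x_a\|^2 .$$
Sum over $a$, and use (14) and (15). For every $W$ with $\|W\|_F\le B_0$, we obtain
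$$\|u-W^0\Phi^0\|_\nu^2\le\|u-W\Psi\|_\nu^2+2\tau B_0^2+\eta/4=\|u-W\Psi\|_\nu^2+\eta/2 .$$

The set on which $\Phi^0$ is replaced by zero has measure at most $NT^{-54}$. This replacement increases the squared error by at most $(\mathbb E_\nu\|u\|^4\cdot NT^{-54})^{1/2}\le\eta/4$.

Finally, regression on $o$ and regression on $(\bar u,u_+)$ have the same population objective, up to an additive constant. This objective is quadratic, and $T^{O(1)}$ draws estimate its coefficients to any inverse-polynomial accuracy, except with probability $T^{-28}/2$. Replacing the last $1+d$ rows of $W^0$ by the fitted rows therefore costs at most a further $\eta/4$. ∎

We next write down the linear system. Let
$$M_s:=A_s\,{\rm diag}(\lambda_s)/q_s,\qquad\tilde M_s:=A_s\,{\rm diag}(\tilde\lambda_s)/q_s .$$
Let $\mathbf c$ and $\tilde{\mathbf c}$ be the $k\times d$ matrices with rows $c_{t+1,i}$ and $\tilde c_{t+1,i}$. Here $d$-vectors are also treated as rows. Define the linear map $D(\omega)$ on $\mathbb R^N$ by $Dr=e$, where
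$$\begin{aligned}e_0&=r_0-(r_0\mathbf 1)\pi,&\qquad e_s&=r_s-r_{s-1}\tilde M_s\quad(1\le s\le t),\\ \bar e&=\bar r-r_t\mathbf 1,& e_+&=r_+-r_tA_{t+1}\tilde{\mathbf c}.\end{aligned} \tag{16}$$

**Lemma 11.** *The entries of $D$ are bounded combinations of $\psi$. Moreover, $\|D(\omega)\|\le T$ for all $\omega$, and $\|Du\|_\nu^2\le3\eta$.*

*Proof.* The first claim follows from Lemma 9. On $\{\|\xi_s\|\le R\}$ we have $q_s\ge e^{-3/2}$, so $\tilde\lambda_{s,i}/q_s\le14$ everywhere. A stochastic matrix has norm at most $\sqrt k$. Hence $\|D\|\le1+17\sqrt k\le T$.

By (12), the joint density of $\omega$ and $\{\sigma=s,J_s=i\}$, relative to $Q$, is the $i$th entry of $\pi M_1\cdots M_s/(t+1)$. Therefore
$$u_0=(u_0\mathbf 1)\pi,\qquad u_s=u_{s-1}M_s,\qquad\bar u=u_t\mathbf 1,\qquad u_+=u_tA_{t+1}\mathbf c .$$
For $e=Du$ this gives $e_0=0$, $\bar e=0$, and $e_{s,i}=u_{s,i}(1-\tilde\lambda_{s,i}/\lambda_{s,i})\in[0,1]$. Thus
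$$\sum_{s=1}^t\|e_s\|_\nu^2\le\frac1{t+1}\sum_{s=1}^t\mathbb E\big[1-\tilde\lambda_{s,J_s}/\lambda_{s,J_s}\big]\le2\eta .$$
By Jensen's inequality, $\|e_+\|_\nu^2\le\mathbb E\|c_{t+1,J_{t+1}}-\tilde c_{t+1,J_{t+1}}\|^2\le\eta$. ∎

We can now analyze one stage. In the next lemma, expectations are over the randomness of that stage.

**Lemma 12.** *There are random sets $\mathcal B_t,\mathcal B'_t$ of paths $\omega$, with $\mathbb E\,P(\mathcal B_t)\le2T^{-2}$ and $\mathbb E\,Q(\mathcal B'_t)\le2T^{-2}$, outside whose union $\|\hat c_{t+1}-c_{t+1}^*\|\le2T^{-2}$.*

*Proof.* **First step (descent).** For the analysis, run all $T^{25}$ rounds. The bound $\|\Phi\|\le T^{27}$ is the same in every round, and $\psi$ has dimension and norm $T^{O(1)}$. So, for $C_1$ large, Lemma 10 applies in each round. Its conclusion holds in all rounds except with probability $T^{-3}$, and we assume that it does.

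Let $r^{(n)}$ be the function that Lemma 10 provides after $n$ rounds, with $r^{(0)}=0$. Put
$$\delta_n:=\|u-r^{(n)}\|_\nu^2-\|u-r^{(n+1)}\|_\nu^2+\eta .$$
The differences telescope, so the average of $\delta_n$ is at most $T/T^{25}+\eta=2\eta$.

Write $r=r^{(n)}$. We exhibit two competitors in the minimum of Lemma 10. Both are bounded combinations of the next $\Psi$, so their coefficient matrices have norm at most $B_0$ for $C_1$ large.

The first competitor is $r':=r-T^{-2}D^\top Dr$. Since $\|D\|\le T$, we have pointwise
$$\begin{aligned}\|r'-u\|^2&\le\|r-u\|^2-T^{-2}\big(2\langle Dr,Dr-Du\rangle-\|Dr\|^2\big)\\&\le\|r-u\|^2-T^{-2}\big(\tfrac12\|Dr\|^2-2\|Du\|^2\big).\end{aligned}$$
With Lemma 11, this gives $\|Dr\|_\nu^2\le2T^2\delta_n+12\eta$.

For the second competitor, let $E:=\{\bar r<T^{-3}\}$ and $a:=\mathbb E_\nu[(\bar u-\bar r)\mathbb 1_E]$. Adding $a\mathbb 1_E$ to the coordinate $\bar r$ reduces the squared error by $2a^2-a^2\nu(E)\ge a^2$. Thus $a^2\le\delta_n$.

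For the uniformly random round selected by Algorithm 1, we conclude that
$$\mathbb E\|Dr\|_\nu^2\le5T^{-22},\qquad\mathbb E|a|\le2T^{-12}. \tag{17}$$

**Second step (solving the system).** Let $\beta:=\pi M_1\cdots M_t$ and $\tilde\beta:=\pi\tilde M_1\cdots\tilde M_t$. Then $c_{t+1}^*=\beta A_{t+1}\mathbf c/(\beta\mathbf 1)$. Define $\tilde c^*:=\tilde\beta A_{t+1}\tilde{\mathbf c}/(\tilde\beta\mathbf 1)$, with $\tilde c^*:=0$ if $\tilde\beta=0$. It has norm at most $1/R$.

Entrywise, $0\le\tilde\beta\le\beta$. Also $\mathbb E_P[\tilde\beta\mathbf 1/\beta\mathbf 1]=\mathbb E\prod_{s\le t}(\tilde\lambda_{s,J_s}/\lambda_{s,J_s})\ge1-2T\eta$. By Lemma 9,
$$\mathbb E_P\|c_{t+1}^*-\tilde c^*\|\le\sqrt\eta+2\,\mathbb E_P\big[1-\tilde\beta\mathbf 1/\beta\mathbf 1\big]\le2T^{-12}. \tag{18}$$

Put $e:=Dr$. Unrolling (16) gives
$$r_t=(r_0\mathbf 1)\tilde\beta+\sum_{s=0}^te_s\tilde M_{s+1}\cdots\tilde M_t .$$
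The sum has $\ell_1$ norm at most $\|e\|V$, where
$$V:=\sum_{s=0}^t\mathbf 1^\top\tilde M_{s+1}\cdots\tilde M_t\mathbf 1\ge1 .$$
Under $Q$, the conditional mean of $M_s$ given the past is the stochastic matrix $A_s$. Since $0\le\tilde M_s\le M_s$, we get $\mathbb E_QV\le k(t+1)\le T^2$.

Next, by (16),
$$r_+-\bar r\tilde c^*=e_+-\bar e\tilde c^*+r_t\big(A_{t+1}\tilde{\mathbf c}-\mathbf 1\tilde c^*\big).$$
The matrix in parentheses has rows of norm at most $2$, and multiplying it on the left by $\tilde\beta$ gives zero. Therefore, for every $\omega$,
$$\|r_+-\bar r\tilde c^*\|\le4\|e\|V. \tag{19}$$

**Third step (the exceptional sets).** Define
$$\mathcal B_t:=E\cup\{\|c_{t+1}^*-\tilde c^*\|>T^{-2}\},\qquad\mathcal B'_t:=\{V>T^4\}\cup\{\|e\|>T^{-9}/4\}.$$
Outside both sets, (19) gives $\|r_+/\bar r-\tilde c^*\|\le T^{-2}$. Projection onto a ball that contains $\tilde c^*$ does not increase this distance. Hence $\|\hat c_{t+1}-c_{t+1}^*\|\le2T^{-2}$.

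Given $\sigma=t$, the hybrid path has law $P$. So
$$P(E)=(t+1)\,\mathbb E_\nu[\bar u\mathbb 1_E]\le T(T^{-3}+|a|).$$
Given $\sigma=0$, it has law $Q$, so $Q\le T\nu$. By (17), (18) and Markov's inequality,
$$\mathbb E\,P(\mathcal B_t)\le T^{-2}+2T^{-11}+2T^{-10},\qquad\mathbb E\,Q(\mathcal B'_t)\le T^{-2}+80T^{-3}.$$
If some round fails, let $\mathcal B_t$ be the whole space and let $\mathcal B'_t$ be empty. This adds at most $T^{-3}$ to the first bound. ∎

*Proof of Theorem 1.* Couple paths from $Q^*$ and $Q$ maximally at each step, for as long as they agree. If their common history lies outside $\mathcal B_t\cup\mathcal B'_t$, they separate at step $t+1$ with probability at most $2T^{-2}$. Therefore
$$d_{\rm TV}(Q^*,Q)\le Q^*\Big(\bigcup_t\mathcal B_t\Big)+\sum_tQ(\mathcal B'_t)+\frac2T .$$
The first term is at most $d_{\rm TV}(P,Q^*)+\sum_tP(\mathcal B_t)$. Lemmas 8 and 12 now give
$$\mathbb E\,d_{\rm TV}(P,Q)\le2\sqrt{md}\,L^{-1/6}+6/T\le\epsilon/6 .$$
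Passing from independent pairs to a single trajectory, by Lemma 7 with accuracy $\epsilon/6$, raises this bound to $\epsilon/3$.

By data processing, $d_{\rm TV}(\hat P,p_m)\le d_{\rm TV}(P,Q)$. Under $P$, the density of $(x,\xi^{\rm aux})$ is $p_m(x)\varphi(\xi^{\rm aux})$. Hence (8) satisfies
$$\mathbb E_{\xi^{\rm aux}}\|\hat p-p_m\|_1=2\,d_{\rm TV}(P,Q). \tag{20}$$
The output is thus an $\epsilon$-estimate.

It remains to bound the running time. Along a given path, compute $\hat c_1,\hat c_2,\dots$ in order and store their values. These values determine $\psi$. Computing $\hat c_{t+1}$ then takes at most $T^{25}$ tensor and matrix products of size $T^{O(1)}$, all at that same path. So generating or evaluating one path costs $T^{O(1)}$ operations, and the algorithm uses $T^{O(1)}$ paths. ∎

### A.2 Proof of Proposition 2: The need for memory

Under (3), the Kullback–Leibler divergence of $n$ labels from independent labels is at most
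$$n\sum_i\pi_i\,\chi^2(A(i,\cdot)\|\pi)=n\rho^2\sum_i\pi_i(\pi_i^{-1}-1)\le nk\rho^2 .$$
The assumed estimator reads $n\le{\rm poly}(k,d,\kappa)\rho^{-a}$ samples. Since $a<2$, some $\rho=1/{\rm poly}(k,d,\kappa)$ satisfies $nk\rho^2\le10^{-4}$.

Run the estimator with this $\rho$ on independent samples. By the inequalities of Pinsker and Markov, $\|\hat p-p_1\|_1\le0.1$ with probability at least $0.98$. Let $p_0:=N(0,\kappa I_d)$. On this event, $\mathbb E_{p_0}(1-\hat p/p_0)_+$ is within $0.1$ of $d_{\rm TV}(p_0,p_1)$. Estimate this bounded mean by simulation, and compare it with $1/4$. ∎

## B Proofs for Section 3: Reference list estimation

**Lemma 13.** *Let $\zeta\le\pi_0/2$ and $\|\hat p-p_1\|_1\le\zeta^5$. Fix $v$, and let $y\sim f_i$. If $\|v\|_i\le1$, then $y$ rejects $v$ with probability at most $6\zeta$. If $\|v\|_i\ge\zeta^{-8}$, then $y$ accepts $v$ with probability at most $6\zeta$.*

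*Proof.* Put $y':=y+Uv$ and $E:=\{\hat p<\zeta f_i\}$. On $E$ we have $|\hat p-p_1|\ge\zeta f_i$, so $f_i(E)\le\zeta^4$.

Suppose that $\|v\|_i\le1$. We bound the probabilities of three events.

* Given $U$, the likelihood ratio of $y'$ with respect to $f_i$ has second moment at most $e$. By Cauchy–Schwarz, $\mathbb P[y'\in E]\le\sqrt e\,\zeta^2$.
* Since $\mathbb E[f_i(y)/f_i(y')]\le e$, we have $\mathbb P[f_i(y')<\zeta f_i(y)]\le e\zeta$.
* Since $\int\hat p\le2$, we have $\mathbb P[f_i(y)<\zeta\hat p(y)]\le2\zeta$.

Outside these events, $\hat p(y')\ge\zeta f_i(y')\ge\zeta^2f_i(y)\ge\zeta^3\hat p(y)$. This proves the first claim.

Suppose now that $\|v\|_i\ge\zeta^{-8}$. Acceptance implies one of
$$y\in E,\qquad|\hat p-p_1|(y')\ge\tfrac12\zeta^4f_i(y),\qquad p_1(y')\ge\tfrac12\zeta^4f_i(y).$$
The first event has probability at most $\zeta^4$. By Markov's inequality, the second has probability at most $2\zeta$, and the third has probability at most $\sqrt2\,\zeta^{-2}\sum_jb_j$, where
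$$b_j:=\int_0^1\!\!\int\sqrt{f_i(x)f_j(x+uv)}\,dx\,du .$$

Let $s$ be the largest eigenvalue of $\Sigma_i^{-1}\Sigma_j$. In the affinity formula (21), the product is at most $\sqrt2\,s^{1/4}/\sqrt{1+s}$. The exponential factor is at most one. Since $\Sigma_i+\Sigma_j\preceq(1+s)\Sigma_i$, its integral over $u\in\mathbb R$ is at most $2\sqrt{\pi(1+s)}/\|v\|_i$. Bounding a minimum by the geometric mean,
$$b_j\le\sqrt2\,s^{-1/4}\wedge\frac{2\sqrt{2\pi}\,s^{1/4}}{\|v\|_i}\le\frac3{\sqrt{\|v\|_i}}\le3\zeta^4 .$$
As $k\zeta\le1/2$, the three probabilities sum to at most $\zeta^4+2\zeta+3\sqrt2\,k\zeta^2\le6\zeta$. ∎

*Proof of Theorem 4.* For a sufficiently large polynomial $n_1\ge1/\pi_0$, Chebyshev's inequality shows that the following hold with probability at least $1-\epsilon/2$.

* Every label occurs in each of the three groups of samples.
* Every sample $x$ with label $i$ in the last two groups satisfies $\|x-\mu_i\|_i\le n_1/2$.
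* For every $i$, the samples $y''_c$ with label $i$ have an unnormalized scatter matrix about their own mean that is at least $\Sigma_i$.

Condition on all labels and on the last two groups. For each $i$, take the first indices $a,b$ such that $y_a$ and $y'_b$ have label $i$. Then $y_a\sim f_i$. By Lemma 13 and a union bound over $kn_1$ tests, the following holds for all $i$ except with probability $6kn_1\zeta=\epsilon/2$: the point $y_a$ accepts every $v_{bc}$ with $\|v_{bc}\|_i\le1$, and none with $\|v_{bc}\|_i\ge\zeta^{-8}$.

In particular, $v_{bc}$ is accepted whenever $y''_c$ has label $i$. The scatter about any point dominates the scatter about the mean. So the matrix $\Sigma_\sharp$ in (9) satisfies
$$n_1^{-2}\Sigma_i\preceq\Sigma_\sharp\preceq n_1\zeta^{-16}\Sigma_i .$$
Together with $\|y'_b-\mu_i\|_i\le n_1$, this gives (5). ∎

## C Proofs for Section 4: Density and mean estimation

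### C.1 Proof of Theorem 5: Analysis of Algorithm 2

The first claim is Theorem 1 with the list $\{(0,I_d)\}$ and $\Lambda=\kappa$.

For the second claim, note that adding independent noise preserves mirror pairs, and that each level satisfies (2) with $3\kappa$ in place of $\kappa$. The initial list is a $2$-reference list at level $j_*$. The covariances $\Sigma_i^{(j)}:=\Sigma_i+(2^j-1)I_d$ satisfy
$$\Sigma_i^{(j-1)}\preceq\Sigma_i^{(j)}\preceq2\Sigma_i^{(j-1)} .$$
Hence a $\Lambda$-reference list at level $j$ is a $2\Lambda$-reference list at level $j-1$.

Suppose that the list entering level $j$ is a $2\Lambda$-reference list. By Theorem 1 and Markov's inequality, the density estimate has $L^1$ error at most $\zeta^5$, except with probability $\epsilon'$. By Theorem 4, the new list is then a $\Lambda$-reference list, except with a further probability $\epsilon'$. Neither $\Lambda$ nor the bound $n_1^2+1$ on the list size changes between levels.

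By induction, the final list is valid except with probability $2j_*\epsilon'\le\epsilon/10$. Even for an invalid list, (20) bounds the expected total error by $3$. The overall error is thus at most $\epsilon/2+3\epsilon/10$. Applying Lemma 7 once to the whole procedure, with accuracy $\epsilon/15$, adds at most $\epsilon/5$. Finally, $j_*$, $n_1$, $1/\zeta$ and $\Lambda$ are polynomial in the stated parameters. ∎

### C.2 Proof of Theorem 6: Parameter recovery

We use Theorem 5 to construct a bounded feature map with well-conditioned conditional means. We then apply the simultaneous diagonalization method of Mossel and Roch (2006) and Anandkumar et al. (2012). Here "polynomial" refers to the parameters of the theorem, and "with high probability" means except with probability $\epsilon/10$.

**First step (features).** Let $v(x)$ be the column vector with entries $f_i(x)/p_1(x)\le1/\pi_0$, and let $G:=\mathbb E_{p_1}[vv^\top]$. By Cauchy–Schwarz and (10),
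$$a^\top Ga=\int\frac{(\sum_ia_if_i)^2}{p_1}\ge\alpha^2\|a\|^2 .$$
Define the kernel
$$\mathcal K(x,x'):=\frac{p_2(x,x')}{p_1(x)p_1(x')}=v(x)^\top\Pi A\,v(x')\in[0,1/\pi_0].$$
Using Theorem 5 with $m=1,2$, put $\hat{\mathcal K}:=\big(\hat p_2/\hat p_1^{\otimes2}\big)\wedge\pi_0^{-1}$. Whether or not the truncation is active,
$$p_1^{\otimes2}\,|\hat{\mathcal K}-\mathcal K|\le|\hat p_2-p_2|+\pi_0^{-1}\big|\hat p_1^{\otimes2}-p_1^{\otimes2}\big| .$$
So, with high probability and in polynomial time, $\epsilon_1:=\mathbb E_{p_1^{\otimes2}}|\hat{\mathcal K}-\mathcal K|$ can be made smaller than any prescribed inverse polynomial.

Draw $x_1,\dots,x_{n_2}$ from $p_1$, and set $\phi(x):=n_2^{-1/2}(\hat{\mathcal K}(x,x_a))_{a\le n_2}$. Then $\|\phi\|\le1/\pi_0$. Let $F$ have columns $F_i:=\mathbb E_{f_i}\phi$, and let $F^0$ be the same matrix with $\mathcal K$ in place of $\hat{\mathcal K}$. Row $a$ of $F^0$ is $n_2^{-1/2}(G\Pi A\,v(x_a))^\top$.

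For polynomial $n_2$, with high probability $n_2^{-1}\sum_av(x_a)v(x_a)^\top\succeq(\alpha^2/4)I_k$. By (R), the least singular value of $\Pi A$ is at least $\rho\pi_0$. Hence that of $F^0$ is at least $\alpha^3\rho\pi_0/2$. Also $\mathbb E\|F-F^0\|_F^2\le k\pi_0^{-2}\epsilon_1$. For small enough $\epsilon_1$, with high probability the least singular value of $F$ is at least $\alpha^3\rho\pi_0/4$.

**Second step (diagonalization).** By reversibility, the conditional means of $\phi(X_1)$ and $\phi(X_3)$ given $S_2=i$ both equal column $i$ of $FA^\top$. Put $\bar F:=FA^\top\Pi^{1/2}$. Its least singular value is at least $\rho\sqrt{\pi_0}$ times that of $F$. For a scalar function $g$,
$$B_g:=\mathbb E\big[g(X_2)\phi(X_1)\phi(X_3)^\top\big]=\bar F\,{\rm diag}(\mathbb E_{f_i}g)\,\bar F^\top .$$
Use the $k$ leading eigenpairs of $B_1$ to form $W$ with $W^\top B_1W=I_k$. Then $O:=W^\top\bar F$ is orthogonal, and
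$$W^\top B_gW=O\,{\rm diag}(\mathbb E_{f_i}g)\,O^\top .$$

First take $g=z^\top\phi$, with $z$ standard Gaussian. The columns of $F$ are at inverse-polynomial distance from each other. So, with high probability, the eigenvalues $z^\top F_i$ have inverse-polynomial gaps and $\|z\|$ is polynomially bounded. The eigenvectors give the columns $o_i$ of $O$, up to sign and order.

For any $g$, we then have $\mathbb E_{f_i}g=o_i^\top W^\top B_gWo_i$. Taking for $g$ the coordinates of $x$, $xx^\top$ and $\phi(x)$ recovers $\mu_i$, $\Sigma_i$ and $F$. Finally,
$$\Pi A=F^+\,\mathbb E[\phi(X_1)\phi(X_2)^\top]\,(F^+)^\top,$$
and the row sums of this matrix give $\pi$.

All the moments used here have polynomially bounded variance. By Lemma 7 and Chebyshev's inequality, polynomially many samples estimate them to any inverse-polynomial accuracy. Every singular value or weight that is inverted, and every eigenvalue gap that is used, is at least inverse-polynomial. By the Weyl and Davis–Kahan inequalities, the parameter error is at most a polynomial multiple of the moment error. This completes the proof. ∎

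## D Useful results

**Gaussian norm.** If $w\sim N(0,I_d)$, then $\mathbb P[\|w\|>\sqrt d+x]\le e^{-x^2/2}$ and $\mathbb E\|w\|^4\le(d+1)^2$. Also $d_{\rm TV}(N(c,I_d),N(c',I_d))\le\|c-c'\|$.

**Entropy and Fisher information.** Let $Y$ have a finite second moment, and let $Y^\Delta:=Y+N(0,\Delta I_d)$ with independent noise. The Fisher information $\mathsf I(Y^\Delta)$ is nonincreasing in $\Delta$, and is at most $d/\Delta$. De Bruijn's identity and Brown's identity state, respectively, that
$$\frac{\partial}{\partial\Delta}\mathsf H(Y^\Delta)=\tfrac12\mathsf I(Y^\Delta),\qquad\mathbb E\big\|Y-\mathbb E[Y\mid Y^\Delta]\big\|^2=d\Delta-\Delta^2\,\mathsf I(Y^\Delta).$$

**Gaussian affinity.** Let $f=N(\mu,\Sigma)$ and $f'=N(\mu',\Sigma')$, and let $s_1,\dots,s_d$ be the eigenvalues of $\Sigma^{-1}\Sigma'$. Then
$$\int\sqrt{ff'}=\prod_{a=1}^d\Big(\frac{2\sqrt{s_a}}{1+s_a}\Big)^{1/2}\exp\Big(-\tfrac14(\mu-\mu')^\top(\Sigma+\Sigma')^{-1}(\mu-\mu')\Big). \tag{21}$$

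**Perturbation bounds.** A symmetric perturbation of norm $x$ moves each eigenvalue of a symmetric matrix by at most $x$ (Weyl). If a group of eigenvalues is separated from the rest of the spectrum by a gap $\Delta$, the perturbation moves the corresponding spectral projector by $O(x/\Delta)$ (Davis–Kahan).
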